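\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\si{\sigma}
\def\e{\varepsilon}
\def\de{\delta}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\cP{{\mathcal P}}
\def\cO{{\mathcal O}}
\def\Aa{{\mathbb A}_{\aleph_0}}
\def\Dt{{\mathcal D}_{\triangle}}
\def\dist{{\rm dist}}
\def\tr{{\rm tr}\,}

\begin{document}
\title{Triangular matrices of operators and Blaschke's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a method for bringing a Hilbert space operator to upper triangular form, in an orthonormal basis indexed by integers and with a diagonal chosen in advance. It shows that Schur's triangularization theorem holds for \emph{every} pure subnormal operator. For completely non-unitary contractions with dominating essential spectrum we find all the diagonals that arise: they are exactly the sequences in the disc violating Blaschke's condition. In particular, one basis prescribes the diagonals of all powers. A similar complete description is given for subnormal operators with planar absolutely continuous spectral measure. The triangular form persists for pure hyponormal operators under a mild spectral assumption, but not for all of them.
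\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded operator $T$ acting on a separable complex Hilbert space $H$. Its diagonals are the sequences $(\langle Tu_k,u_k\rangle)_k$, where $(u_k)$ is an orthonormal basis of $H$, and they form a set $\mathcal D(T)$. In finite dimensions the spectrum is tied to $\mathcal D(T)$ by Schur's theorem: some orthonormal basis makes the matrix of $T$ upper triangular. The diagonal then lists the eigenvalues $\la_k$, and in the same basis every power $T^n$ has the diagonal $(\la_k^n)$. We study how much of this survives in infinite dimensions, for operators which may have no eigenvalues at all.

We first recall what is known about $\mathcal D(T)$. For selfadjoint $T$ there is a detailed theory, running from Kadison's theorem on projections \cite{Kadison} to the recent work of Bownik and Jasper \cite{BJ}. For normal operators arithmetic obstructions were found by Arveson \cite{Arveson}, and much less is known; see the survey \cite{LW}. For general $T$, M\"uller and Tomilov \cite{MT} extended a theorem of Herrero \cite{Herrero91} by proving that a sequence in the interior of the essential numerical range $W_{\rm e}(T)$ is a diagonal as soon as
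\[
\sum_k\dist\{\la_k,\partial W_{\rm e}(T)\}=\infty .
\]
When $W_{\rm e}(T)$ is the closed unit disc, this is the negation of Blaschke's condition for the zeros of a bounded analytic function, although no analytic functions occur in the proof.

The same paper connects diagonals with the spectrum. Let $\widehat\si(T)$ be the polynomial hull of $\si(T)$ and fix $n\in\NN$. By \cite[Section 4]{MT}, if the $\la_k$ are interior points of $\widehat\si(T)$ and
\begin{equation}\label{MTn}
\sum_k\dist^n\{\la_k,\partial\widehat\si(T)\}=\infty ,
\end{equation}
then some orthonormal basis satisfies $\langle T^ju_k,u_k\rangle=\la_k^j$ for $1\le j\le n$. The basis depends on $n$, and \eqref{MTn} becomes more restrictive as $n$ grows. One would like to know whether all powers can be treated at once, what the exact condition is then, and whether a triangular matrix stands behind these identities, as it does in Schur's theorem.

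We say that the matrix of $T$ in an orthonormal basis $(u_k)$ is \emph{triangular} if, for some linear order $\prec$ on the indices,
\[
\langle Tu_j,u_k\rangle=0\qquad\text{whenever } j\prec k .
\]
The diagonals of such matrices form a subset $\Dt(T)$ of $\mathcal D(T)$. If the ordered index set is isomorphic to an interval of $\ZZ$, possibly all of $\ZZ$, we call the matrix \emph{$\ZZ$-triangular}. Two-sided matrices cannot be avoided, since a first index gives an eigenvector of $T$ and a last index gives one of $T^*$. The classical example is the unilateral shift, which is triangular in the Takenaka--Malmquist basis of any non-Blaschke sequence. That basis is built from root vectors of the adjoint.

Diagonals of one-sided triangular matrices were described up to a compact perturbation of $T$ by Herrero \cite{Herrero86}. Without a perturbation one needs invariant subspaces. For subnormal operators they were found by S.~Brown \cite{Brown78}. His method was carried over to hyponormal operators with thick spectrum in \cite{Brown87}, and to operators with Bishop's property $(\beta)$ by Eschmeier and Prunaru \cite{EP}. Thomson's theorem on point evaluations \cite{Thomson} gives a triangular matrix for every \emph{cyclic} pure subnormal operator, again through eigenvectors of the adjoint. The full analytic subspaces of Olin and Thomson \cite{OT} and Brown \cite{Brown88} do the same for certain restrictions of an operator.

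Closest to our work is the theory of the class $\Aa$ of contractions, due to Bercovici, Foias and Pearcy \cite{BFP83,BFP85}. This class, defined in Section \ref{prelim}, contains
\begin{itemize}
\item[(A)] every completely non-unitary contraction whose essential spectrum is dominating in the unit disc $\DD$, for instance equal to $\overline\DD$;
\item[(B)] every contraction with isometric $H^\infty$-calculus such that $T^n\to0$ and $T^{*n}\to0$ strongly, for instance the Bergman shift.
\end{itemize}
Block triangular matrices with zero diagonal blocks already appear in \cite{BFP83,BFP85}, and we claim no novelty for constant diagonals in this class. The same theory shows that triangular matrices cannot be obtained by applying an invariant subspace theorem repeatedly. Every strict contraction is a compression of the Bergman shift to the gap between two invariant subspaces, and Hilbert space operators without non-trivial invariant subspaces are now known to exist (see \cite{Badea} and the references there). So a chain of invariant subspaces of a subnormal operator may have an infinite-dimensional gap which admits no refinement.

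Our first result answers the three questions above for the whole class $\Aa$.

\begin{theorem}\label{TA}
Let $T\in\Aa$. For a sequence $(\la_k)_{k=1}^\infty\subset\CC$ the following are equivalent.
\begin{itemize}
\item[(i)] $(\la_k)_{k=1}^\infty\in\Dt(T)$.
\item[(ii)] $(\la_k)_{k=1}^\infty\subset\DD$ and $\sum_{k=1}^\infty(1-|\la_k|)=\infty$.
\end{itemize}
If they hold, the matrix can be chosen $\ZZ$-triangular, and its basis satisfies
\begin{equation}\label{allpowers}
\langle f(T)u_k,u_k\rangle=f(\la_k),\qquad f\in H^\infty(\DD),\ k\in\NN .
\end{equation}
If $T$ is of type {\rm (A)} or {\rm (B)}, then moreover $\Dt(T)=\mathcal D(T)$.
\end{theorem}

Thus the exponent in \eqref{MTn} drops to $1$ for all powers simultaneously, and for the types (A) and (B) \emph{every} diagonal is the diagonal of a triangular matrix. Blaschke's condition enters with its original meaning: (ii) says that no non-zero bounded analytic function vanishes on $(\la_k)$. We ask more of $T$ than \cite{MT} does, and some strengthening is necessary; see Remark \ref{sharp}.

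The construction does not depend on a global functional calculus. This leads to our main structural result. An operator is called pure if it has no non-zero reducing subspace on which it is normal.

\begin{theorem}\label{TB}
Every pure subnormal operator on a separable Hilbert space has a $\ZZ$-triangular matrix.
\end{theorem}

Nothing is assumed about the spectrum or the multiplicity. In particular, the adjoint may have no eigenvalues, as happens for multiplication by $\bar z$ on the orthogonal complement of the Bergman space in $L^2(\DD)$. Purity cannot be omitted, since a triangular selfadjoint matrix is diagonal.

If the spectral measure is absolutely continuous with respect to area, we obtain a complete answer, which covers normal operators as well. It is stated in terms of the Sarason hull, an open set with simply connected components recalled in Section \ref{prelim}.

\begin{theorem}\label{TC}
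Let $S$ be a subnormal operator whose minimal normal extension has a scalar spectral measure $\mu$ absolutely continuous with respect to area. Let $G$ be the Sarason hull of $\mu$, and let $\varphi_i$ map the component $G_i$ of $G$ conformally onto $\DD$. Then $S$ has a triangular matrix if and only if $\mu(\CC\setminus G)=0$. In that case $\Dt(S)$ consists exactly of the sequences $(\la_k)_{k=1}^\infty\subset G$ such that
\begin{equation}\label{components}
\sum_{\la_k\in G_i}\bigl(1-|\varphi_i(\la_k)|\bigr)=\infty\qquad\text{for every } i .
\end{equation}
\end{theorem}

Theorem \ref{TB} comes from a statement about all operators with property $(\beta)$: each of them is $\ZZ$-triangular modulo an invariant subspace with thin spectrum (Theorem \ref{Tbeta}). For pure subnormal operators the thin part is absent. For pure hyponormal operators it can be a real obstruction.

\begin{theorem}\label{TD}
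{\rm (i)} Let $T$ be a pure hyponormal operator. If the boundary of its essential spectrum has area zero, then $T$ has a $\ZZ$-triangular matrix.

{\rm (ii)} There is a pure hyponormal operator $T$ for which no unit vector $u$ and $\la\in\CC$ satisfy $\langle T^nu,u\rangle=\la^n$ for all $n\in\NN$. In particular, $T$ has no triangular matrix.
\end{theorem}

The idea of the proofs is to construct a single invariant subspace $M$ for which both the operator induced by $T$ on $H/M$ and the adjoint of $T|_M$ have complete systems of root vectors. We obtain $M$ by slightly moving two dense sequences of vectors until every functional $p\mapsto\langle p(T)x,y\rangle$ that they define depends on only finitely many of the points $\la_k$. The small moves are supplied by Brown's approximation technique.

\section{Notation}

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space and $B(H)$ is the algebra of bounded operators on it. Subspaces are closed, $\bigvee$ denotes the closed linear span, and $P_M$ is the orthogonal projection onto $M$. We write $\cP$ for the polynomials in one variable, $\TT$ for the unit circle and $m$ for area. For a compact set $K\subset\CC$, $R(K)$ is the closure in $C(K)$ of the rational functions with poles off $K$.

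The essential spectrum of $T$ is denoted by $\si_{\rm e}(T)$. The right essential spectrum $\si_{\rm re}(T)$ consists of the $\la$ for which the range of $T-\la$ has infinite codimension. Equivalently, $(T-\la)^*a_n\to0$ for some orthonormal sequence $(a_n)$.

An operator $T$ is subnormal if it is the restriction of a normal operator to an invariant subspace, and hyponormal if $T^*T\ge TT^*$. Subnormal operators are hyponormal, and both classes are closed under restriction to invariant subspaces.

For a fixed ordered orthonormal basis, the operators with triangular matrix form a weakly closed algebra. Each diagonal entry is a weakly continuous multiplicative functional on this algebra. We use this without further comment.

\section{Preliminaries}\label{prelim}

Here we state the published results on which we rely.

Let $\Omega\subset\CC$ be a non-empty bounded open set. Then $H^\infty(\Omega)$ is weak$^*$ closed in $L^\infty(\Omega,m)$, so it is the dual of the Banach space $Q=Q(\Omega)$ of its weak$^*$ continuous functionals. A linear functional belongs to $Q$ if and only if it is continuous along bounded, locally uniformly convergent sequences. In particular, $Q$ contains the evaluations $e_\la(f)=f(\la)$, $\la\in\Omega$, and the evaluations of derivatives.

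A set $\Lambda$ is \emph{dominating in} $\Omega$ if $\sup_{\Lambda\cap\Omega}|f|=\sup_\Omega|f|$ for all $f\in H^\infty(\Omega)$. By the Hahn--Banach theorem, the unit ball of $Q$ is then the closed absolutely convex hull of $\{e_\la:\la\in\Lambda\cap\Omega\}$. The following result is \cite[Theorem 3]{Brown87}.

\begin{theorem}\label{thin}
If a compact set $Z\subset\CC$ is dominating in no non-empty bounded open set, then $R(Z)=C(Z)$.
\end{theorem}

A contraction $T$ is absolutely continuous if its unitary part has spectral measure absolutely continuous with respect to arc length. Such a $T$ has the Sz.-Nagy--Foias calculus $f\mapsto f(T)$, $f\in H^\infty(\DD)$, and the formula
\begin{equation}\label{tensor}
(x\otimes y)(f)=\langle f(T)x,y\rangle,\qquad x,y\in H,
\end{equation}
defines elements of $Q(\DD)$. The class $\Aa$ consists of the absolutely continuous contractions with isometric calculus for which every system
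\[
x_i\otimes y_j=L_{ij},\qquad i,j\in\NN,
\]
with $L_{ij}\in Q(\DD)$ has a solution $x_i,y_j\in H$. Operators of type (A) belong to $\Aa$ by \cite{BFP85}. For type (B) one combines \cite[Chapter VI]{BFP85} with the factorization theorem of Bercovici \cite{Bercovici} and Chevreau \cite{Chevreau}.

For an open set $U$, let $\cO(U,H)$ be the Fr\'echet space of analytic functions $U\to H$, with the seminorms $\|h\|_F=\sup_{z\in F}\|h(z)\|$, $F\subset U$ compact. An operator $T$ has \emph{property $(\beta)$} if for each $U$ the map $h\mapsto(z-T)h$ on $\cO(U,H)$ is injective and has closed range. We identify vectors with constant functions and put, for closed $Z\subset\CC$,
\[
H_T(Z)=H\cap(z-T)\,\cO(\CC\setminus Z,H).
\]
If $T$ has property $(\beta)$, then $H_T(Z)$ is a closed invariant subspace and
\begin{equation}\label{local}
\si\bigl(T|_{H_T(Z)}\bigr)\subset Z\cap\si(T);
\end{equation}
see \cite[Section 1.2]{LN}.

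Hyponormal operators have property $(\beta)$ by Putinar's theorem \cite{Putinar}. A hyponormal operator whose spectrum has area zero is normal \cite{Putnam70}. Every compact set of positive area contains the spectrum of a pure hyponormal operator \cite{Putnam74}. We also need two elementary facts about a hyponormal $T$: an invariant subspace on which $T$ is normal reduces $T$, and $\si_{\rm re}(T)=\si_{\rm e}(T)$, because $\ker(T-\la)\subset\ker(T-\la)^*$.

The next statement combines the Berger--Shaw theorem, the trace formula of Helton--Howe and Carey--Pincus, and Berger's bound for the principal function; see \cite[Chapters VI and X]{MP}.

\begin{theorem}\label{principal}
Let $A$ be a cyclic hyponormal operator. Then $A^*A-AA^*$ is of trace class, and there is a measurable function $g$, with $0\le g\le1$ and $g=0$ off $\si(A)$, such that
\[
\tr[p(A,A^*),q(A,A^*)]=\frac1\pi\int(\bar\partial p\,\partial q-\partial p\,\bar\partial q)\,g\,dm
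\]
for all polynomials $p,q$ in $z,\bar z$. The order of the factors in the monomials on the left is immaterial.
\end{theorem}

Finally, let $P^\infty(\mu)$ be the weak$^*$ closure of $\cP$ in $L^\infty(\mu)$. It was described by Sarason \cite{Sarason}; see also \cite[Chapter VI]{Conway}. The harmonic measure of a simply connected domain is singular with respect to area \cite[Chapter VIII]{GM}, so in our case his theorem reads as follows.

\begin{theorem}\label{sarason}
Let $\mu$ be a finite positive measure with compact support, absolutely continuous with respect to $m$. There is a bounded open set $G$, possibly empty, with simply connected components, such that
\[
P^\infty(\mu)=L^\infty(\mu|_{\CC\setminus G})\oplus H^\infty(G),
\]
and the natural map $H^\infty(G)\to L^\infty(\mu|_G)$ is isometric.
\end{theorem}

We call $G$ the \emph{Sarason hull} of $\mu$.

\section{Triangular matrices: the main construction}

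In this section $T\in B(H)$ is arbitrary, $\Omega$ is a non-empty bounded open set, and $Q=Q(\Omega)$. The following definition is modelled on property $X_{0,1}$ from \cite{BFP85}. It does not require a functional calculus.

\begin{definition}\label{pairing}
An \emph{$\Omega$-pairing} for $T$ consists of a real vector space $Y$, a real-linear map $y\mapsto\hat y$ from $Y$ to $H$, and a map $(x,y)\mapsto x\otimes y$ from $H\times Y$ to $Q$, complex-linear in $x$ and real-linear in $y$, such that
\begin{equation}\label{compatible}
(x\otimes y)(p)=\langle p(T)x,\hat y\rangle,\qquad p\in\cP .
\end{equation}
The pairing is \emph{rich} if there is a set $\Lambda\subset\Omega$, dominating in $\Omega$, with the following property. For each $\la\in\Lambda$ there are an orthonormal sequence $(a_n)$ in $H$ and a sequence $(b_n)$ in $Y$ such that
\begin{equation}\label{rich}
\hat b_n-a_n\to0,\qquad a_n\otimes b_n\to e_\la,\qquad a_n\otimes y\to0,\qquad x\otimes b_n\to0
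\end{equation}
in norm, for all $x\in H$ and $y\in Y$.
\end{definition}

We put $\widehat Y=\{\hat y:y\in Y\}$ and denote by $H_Y$ the smallest $T^*$-invariant subspace containing $\widehat Y$.

A sequence in $\Omega$ is a \emph{uniqueness sequence} if no non-zero $f\in H^\infty(\Omega)$ vanishes on it. Zeros are counted with multiplicity, so a point repeated infinitely often is required to be a zero of infinite order.

\begin{theorem}\label{main}
Let $T$ have a rich $\Omega$-pairing. Let $(\la_k)_{k\in\ZZ}\subset\Omega$ be such that both $(\la_k)_{k\ge1}$ and $(\la_k)_{k\le0}$ are uniqueness sequences. Then $H_Y$ has an orthonormal basis $(u_k)_{k\in\ZZ}$ with
\begin{equation}\label{goal}
(T-\la_k)^*u_k\in\bigvee_{j>k}u_j,\qquad k\in\ZZ .
\end{equation}
In particular, if $H_Y=H$, then $T$ has a $\ZZ$-triangular matrix with diagonal $(\la_k)_{k\in\ZZ}$.
\end{theorem}

We need three lemmas. For a monic polynomial $q$ with all zeros in $\Omega$, put
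\[
Q_q=\{L\in Q: L(qf)=0\text{ for all } f\in H^\infty(\Omega)\},
\]
and let $\psi_q(f)$ be the sum of the residues of $f/q$ in $\Omega$. Clearly $\psi_q\in Q_q$. Part (i) of the first lemma is the only place where the assumption on $(\la_k)$ is used.

\begin{lemma}\label{dense}
{\rm (i)} Let $(\mu_k)_{k\ge1}$ be a uniqueness sequence, let $l\in\NN$, and put $q_n=\prod_{k=l}^n(z-\mu_k)$ for $n\ge l$. Then the spaces $Q_{q_n}$ increase, and their union is dense in $Q$.

{\rm (ii)} If $s\in\cP$ and $\psi_q(ps)=0$ for all $p\in\cP$, then $q$ divides $s$.
\end{lemma}

\begin{proof}
(i) The inclusions are obvious. The space $Q_{q_n}$ contains the functional $f\mapsto f^{(r)}(\mu)$ whenever $\mu$ is a zero of $q_n$ of order greater than $r$. So a function $f\in H^\infty(\Omega)=Q^*$ annihilating all the $Q_{q_n}$ vanishes on $(\mu_k)_{k\ge l}$. Then $f\prod_{k<l}(z-\mu_k)$ vanishes on the whole sequence, whence $f=0$.

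(ii) The numbers $\psi_q(z^rs)$, $r\ge0$, are the coefficients of the negative powers in the expansion of $s/q$ at infinity. If they vanish, $s/q$ is a polynomial.
\end{proof}

The next two lemmas are the usual steps of Brown's technique; compare \cite{BFP85}. We prove them because our pairing need not be bounded. In both, the pairing is assumed to be rich.

\begin{lemma}\label{one}
Let $L\in Q$ and $\e>0$, and let $E\subset H$ and $F\subset Y$ be finite. There are $a\in H$ and $b\in Y$ such that
\[
\|a\otimes b-L\|<\e,\qquad \max\{\|a\|,\|\hat b\|\}<\|L\|^{1/2}+\e,
\]
and $\|a\otimes y\|<\e$, $\|x\otimes b\|<\e$ for all $x\in E$, $y\in F$.
\end{lemma}

\begin{proof}
We may assume that $L\ne0$. Choose $\mu_1,\dots,\mu_r\in\Lambda$ and non-zero scalars $c_1,\dots,c_r$ with $\sum|c_s|\le\|L\|$ and $\|L-\sum c_se_{\mu_s}\|<\e/2$. Let $\tau>0$. For $s=1,\dots,r$ in turn, use \eqref{rich} at $\mu_s$ to find a unit vector $a_s$ and $b_s\in Y$ such that the quantities
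\[
\|\hat b_s-a_s\|,\quad\|a_s\otimes b_s-e_{\mu_s}\|,\quad\|a_s\otimes y\|,\quad\|x\otimes b_s\|\qquad(x\in E,\ y\in F)
\]
and
\[
|\langle a_s,a_t\rangle|,\quad\|a_s\otimes b_t\|,\quad\|a_t\otimes b_s\|\qquad(t<s)
\]
are all less than $\tau$. Put
\[
a=\sum_s c_s|c_s|^{-1/2}a_s,\qquad b=\sum_s|c_s|^{1/2}b_s .
\]
Up to errors which tend to $0$ with $\tau$, we have $a\otimes b=\sum c_se_{\mu_s}$ and $\|a\|^2=\|\hat b\|^2=\sum|c_s|$, while $a\otimes y=x\otimes b=0$ for $x\in E$, $y\in F$. It remains to take $\tau$ small.
\end{proof}

Given functionals $(L_{ij})_{i,j=1}^n$ in $Q$, and $\mathbf x\in H^n$, $\mathbf y\in Y^n$, write
\[
\Delta(\mathbf x,\mathbf y)=\sum_{i,j=1}^n\|x_i\otimes y_j-L_{ij}\|^{1/2}.
\]

\begin{lemma}\label{many}
Let $\Delta(\mathbf x,\mathbf y)<\de$ and $\e>0$. There are $\mathbf x'\in H^n$ and $\mathbf y'\in Y^n$ with $\Delta(\mathbf x',\mathbf y')<\e$ and
\[
\|x_i'-x_i\|<\de,\qquad\|\hat y_i'-\hat y_i\|<\de,\qquad 1\le i\le n .
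\]
\end{lemma}

\begin{proof}
Let $\tau>0$. Run through the pairs $(i,j)$ in any order, and apply Lemma \ref{one} to $L_{ij}-x_i\otimes y_j$ with tolerance $\tau$ to obtain $a_{ij}$ and $b_{ij}$. Each time, let $E$ consist of $x_1,\dots,x_n$ and the $a$'s already chosen, and let $F$ consist of $y_1,\dots,y_n$ and the $b$'s already chosen. Put
\[
x_i'=x_i+\sum_la_{il},\qquad y_j'=y_j+\sum_lb_{lj}.
\]
In the expansion of $x_i'\otimes y_j'$, every term other than $x_i\otimes y_j$ and $a_{ij}\otimes b_{ij}$ has norm less than $\tau$. Hence $\|x_i'\otimes y_j'-L_{ij}\|<(n+1)^2\tau$. Both $\|x_i'-x_i\|$ and $\|\hat y_i'-\hat y_i\|$ are at most $\Delta(\mathbf x,\mathbf y)+n\tau$. A small $\tau$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h_n\in H$ for odd $n$, so that each member of a countable dense subset of $H$ occurs infinitely often. Choose $g_n\in Y$ for even $n$, so that each member of a countable dense subset of $\widehat Y$ occurs infinitely often among the $\hat g_n$. Put $h_n=0$ for even $n$, and $g_n=0$ for odd $n$.

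\emph{Step 1: an infinite system of equations.}
We shall cut $\{1,2,\dots\}$ into consecutive non-empty finite intervals $I_1,I_3,\dots$, and $\{0,-1,\dots\}$ into consecutive non-empty finite intervals $I_2,I_4,\dots$. Put
\[
p_n=\prod_{k\in I_n}(z-\la_k).
\]
Together with the intervals we construct functionals $L_{ij}\in Q$ such that
\begin{itemize}
\item[(a)] $L_{nn}$ is a non-zero multiple of $\psi_{p_n}$;
\item[(b)] if $n$ is odd and $i<n$, then $L_{in}=0$ and $L_{ni}\in Q_{p_n}$;
\item[(c)] if $n$ is even and $i<n$, then $L_{ni}=0$ and $L_{in}\in Q_{p_n}$.
\end{itemize}
After stage $n$ we shall have $I_1,\dots,I_n$, the functionals $(L_{ij})_{i,j\le n}$, and tuples $\mathbf x^{n}\in H^n$, $\mathbf y^{n}\in Y^n$ with $\Delta(\mathbf x^{n},\mathbf y^{n})<2^{-n-2}$. We start from empty tuples.

At stage $n$, append $h_n$ to $\mathbf x^{n-1}$ and $g_n$ to $\mathbf y^{n-1}$, and call the resulting tuples $\mathbf x$ and $\mathbf y$.

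Suppose that $n$ is odd. Then $x_i\otimes y_n=0$ for all $i$, and we put $L_{in}=0$ for $i<n$. Let $I_n$ begin at the first unused positive integer. By Lemma \ref{dense}(i), if $I_n$ is long enough, the finitely many functionals $x_n\otimes y_i$, $i<n$, can be approximated as well as we please by elements $L_{ni}$ of $Q_{p_n}$. Having fixed $I_n$, we let $L_{nn}$ be a small non-zero multiple of $\psi_{p_n}$.

Suppose that $n$ is even. Then $x_n\otimes y_i=0$ for all $i$, and we put $L_{ni}=0$ for $i<n$. We take a long interval $I_n$ ending at the largest unused non-positive integer, approximate $x_i\otimes y_n$, $i<n$, by elements $L_{in}$ of $Q_{p_n}$, and choose $L_{nn}$ as before.

The old equations contribute less than $2^{-n-1}$ to $\Delta(\mathbf x,\mathbf y)$. So in both cases we can arrange that $\Delta(\mathbf x,\mathbf y)<2^{-n}$. Lemma \ref{many}, with $\de=2^{-n}$ and $\e=2^{-n-2}$, now gives $\mathbf x^n$ and $\mathbf y^n$. This completes stage $n$.

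At stage $n$ each vector $x_i$, $\hat y_i$ moves by less than $2^{-n}$. Hence the limits $\xi_i=\lim_nx_i^n$ and $\eta_i=\lim_n\hat y_i^n$ exist, and
\[
\|\xi_i-h_i\|\le2^{1-i},\qquad\|\eta_i-\hat g_i\|\le2^{1-i}.
\]
So the $\xi_i$ with odd $i$ are dense in $H$. All the $\eta_j$ lie in the closure of $\widehat Y$, and those with even $j$ are dense in it. By \eqref{compatible},
\begin{equation}\label{solved}
\langle p(T)\xi_i,\eta_j\rangle=L_{ij}(p),\qquad p\in\cP,\ i,j\in\NN .
\end{equation}

\emph{Step 2: the invariant subspace.}
Put $(q_n,r_n)=(p_n,1)$ for odd $n$, and $(q_n,r_n)=(1,p_n)$ for even $n$. By (a)--(c), $L_{ij}\in Q_{q_ir_j}$ for all $i,j$. Define
\[
M=\bigl\{x\in H:\langle p(T)r_j(T)x,\eta_j\rangle=0\text{ for all } p\in\cP,\ j\in\NN\bigr\}.
\]
This subspace is invariant for $T$, and $M^\perp\subset H_Y$. By \eqref{solved}, $q_i(T)\xi_i\in M$ for all $i$. Thus
\begin{align}
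p_n(T)\xi_n&\in M, & \eta_n&\perp M &&(n\text{ odd}),\label{odd}\\
\xi_n&\in M, & p_n(T)^*\eta_n&\perp M &&(n\text{ even}).\label{even}
\end{align}

\emph{Step 3: the positive indices.}
For odd $n$ and $k\in I_n$, put
\[
v_k=\prod_{l\in I_n,\ l>k}(T-\la_l)\,\xi_n .
\]
If $k$ is the least element of $I_n$, then $(T-\la_k)v_k\in M$ by \eqref{odd}. Otherwise $(T-\la_k)v_k=v_{k-1}$. So the subspaces $M_k=M+\bigvee_{1\le j\le k}v_j$ are invariant, and
\begin{equation}\label{chain}
(T-\la_k)M_k\subset M_{k-1},\qquad k\ge1,
\end{equation}
where $M_0=M$. Their union is dense in $H$, since it contains $\xi_n$ for all odd $n$.

We claim that the $v_k$ are linearly independent modulo $M$. A non-trivial linear combination of them has the form $v=\sum s_i(T)\xi_i$. Here $i$ runs over the odd numbers up to some odd $n$, $\deg s_i<\deg p_i$, and $s_n\ne0$. If $v\in M$, then \eqref{odd}, \eqref{solved} and (b) give
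\[
0=\langle p(T)v,\eta_n\rangle=L_{nn}(ps_n),\qquad p\in\cP .
\]
By (a) and Lemma \ref{dense}(ii), $p_n$ divides $s_n$, which is impossible. This proves the claim.

Therefore each $M_k\ominus M_{k-1}$ is spanned by a unit vector $u_k$, and $(u_k)_{k\ge1}$ is an orthonormal basis of $M^\perp$. By \eqref{chain}, $(T-\la_k)^*u_k\perp M_k$. This is \eqref{goal} for $k\ge1$.

\emph{Step 4: the non-positive indices.}
For even $n$ and $k\in I_n$, put
\[
w_k=\prod_{l\in I_n,\ l<k}(T-\la_l)^*\,\eta_n\in H_Y .
\]
If $k$ is the greatest element of $I_n$, then $(T-\la_k)^*w_k\in M^\perp$ by \eqref{even}. Otherwise $(T-\la_k)^*w_k=w_{k+1}$. So the subspaces $N_k=M^\perp+\bigvee_{k\le j\le0}w_j$ of $H_Y$ are $T^*$-invariant, and
\begin{equation}\label{cochain}
(T-\la_k)^*N_k\subset N_{k+1},\qquad k\le0,
\end{equation}
where $N_1=M^\perp$. Their union contains $\eta_n$ for all even $n$, so its closure is $H_Y$.

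The $w_k$ are linearly independent modulo $M^\perp$. Indeed, a non-trivial combination has the form $w=\sum s_j(T)^*\eta_j$, where $j$ runs over the even numbers up to some even $n$, $\deg s_j<\deg p_j$, and $s_n\ne0$. If $w\perp M$, then \eqref{even}, \eqref{solved} and (c) give
\[
0=\langle p(T)\xi_n,w\rangle=L_{nn}(ps_n),\qquad p\in\cP,
\]
and we reach the same contradiction as before.

For $k\le0$, let $u_k$ be a unit vector spanning $N_k\ominus N_{k+1}$. Then $(u_k)_{k\in\ZZ}$ is an orthonormal basis of $H_Y$, and \eqref{cochain} gives \eqref{goal} for $k\le0$.
\end{proof}

\section{Triangular diagonals: Blaschke's condition}

We now apply Theorem \ref{main} to contractions. The first lemma is a standard part of the theory of $\Aa$; we include the short argument.

\begin{lemma}\label{Arich}
Let $T\in\Aa$. Then $Y=H$, $\hat y=y$ and \eqref{tensor} define a rich $\DD$-pairing for $T$.
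\end{lemma}

\begin{proof}
Fix $\la\in\DD$ and solve the system $x_i\otimes y_j=\de_{ij}e_\la$, $i,j\in\NN$. Let $M$ be the invariant subspace generated by the $x_i$. The vectors $P_My_j$ are orthogonal to $(T-\la)M$. They are linearly independent, since $\langle x_i,P_My_j\rangle=\de_{ij}$. So $M\ominus\overline{(T-\la)M}$ contains an infinite orthonormal sequence $(a_n)$. As $p(T)a_n-p(\la)a_n\in(T-\la)M$, we get
\[
\langle p(T)a_n,a_l\rangle=\de_{nl}\,p(\la),\qquad p\in\cP .
\]
In particular $a_n\otimes a_n=e_\la$, because $\cP$ is weak$^*$ dense in $H^\infty(\DD)$.

Let $U$ be the minimal unitary dilation of $T$, which is absolutely continuous. For $n\ne l$ we have $\langle U^sa_n,a_l\rangle=0$ for all $s\in\ZZ$. Hence the reducing subspaces $K_n=\bigvee_{s\in\ZZ}U^sa_n$ are mutually orthogonal. Since $f(T)$ is the compression of $f(U)$ to $H$, for each $x\in H$
\[
\max\{\|a_n\otimes x\|,\|x\otimes a_n\|\}\le\|P_{K_n}x\|\to0 .
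\]
So \eqref{rich} holds with $b_n=a_n$ and $\Lambda=\DD$.
\end{proof}

The next proposition gives necessity. It holds for an arbitrary order of the basis.

\begin{proposition}\label{necessity}
Let $T$ be an absolutely continuous contraction. Suppose that $(\la_k)_{k=1}^\infty\in\Dt(T)$ lies in $\DD$ and that $\sum_k(1-|\la_k|)<\infty$. Then $B(T)=0$, where $B$ is the Blaschke product with zeros $\la_k$.
\end{proposition}

\begin{proof}
Let $(u_k)_{k=1}^\infty$ be the corresponding basis, and let $T_n$ be the compression of $T$ to $\bigvee_{k\le n}u_k$. After a permutation of the basis, $T_n$ is a finite triangular matrix with eigenvalues $\la_1,\dots,\la_n$. So $B(T_n)=0$ by the Cayley--Hamilton theorem.

Fix $k\le n$. We have $\langle T_n^su_k,u_k\rangle=\la_k^s$ for all $s\ge0$. Hence the spectral measure of $u_k$ for a unitary dilation of $T_n$ is the Poisson measure $\omega_k$ of the point $\la_k$. It follows that
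\[
\|f(T_n)u_k\|\le\|f\|_{L^2(\omega_k)}
\]
for polynomials $f$, and then, by means of Fej\'er sums, for all $f\in H^\infty(\DD)$. Put $B_r(z)=B(rz)$ for $0<r<1$, and take $f=B_r-B$. This gives
\[
\|B_r(T_n)u_k\|\le\|B_r-B\|_{L^2(\omega_k)} .
\]
The Taylor series of $B_r$ converges absolutely on $\overline\DD$, and $T_n^su_k\to T^su_k$ for each $s$. Thus the same estimate holds with $T$ in place of $T_n$. Letting $r\to1$, we obtain $B(T)u_k=0$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Assume (ii). Split $(\la_k)$ into two subsequences, each with a divergent Blaschke sum. Both are uniqueness sequences for $H^\infty(\DD)$. Lemma \ref{Arich} and Theorem \ref{main} give a $\ZZ$-triangular matrix with the required diagonal. Identity \eqref{allpowers} holds for polynomials, and hence for all $f$ by weak$^*$ continuity.

Every diagonal of $T$ lies in $\DD$. Indeed, if $\|u\|=1$ and $|\langle Tu,u\rangle|=1$, then $u$ is an eigenvector with a unimodular eigenvalue, contrary to absolute continuity. Since the calculus of $T$ is isometric, Proposition \ref{necessity} now shows that (i) implies (ii).

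Finally, let $(\la_k)\in\mathcal D(T)$ with basis $(u_k)$, and suppose that $\sum(1-|\la_k|)<\infty$. Then
\[
\tr(I-T^*T)=\sum_k(1-\|Tu_k\|^2)\le\sum_k(1-|\la_k|^2)<\infty,
\]
and likewise $\tr(I-TT^*)<\infty$. So $\si_{\rm e}(T)\subset\TT$, and $T$ is not of type (A). By \cite{TU}, a contraction with $\tr(I-T^*T)<\infty$ and $T^n\to0$, $T^{*n}\to0$ strongly is annihilated by a non-zero function in $H^\infty(\DD)$. So $T$ is not of type (B) either. Hence for these two types every diagonal satisfies (ii).
\end{proof}

\begin{remark}\label{sharp}
The assumption $\widehat\si(T)\supset\overline\DD$, which suffices in \cite{MT} for finitely many powers, does not suffice for all of them. Let $T$ be unitary, with spectrum $\TT$ and singular spectral measure. If $\langle T^nu,u\rangle=\la^n$ for all $n\ge0$ and some $\la\in\DD$, then the spectral measure of $u$ is a Poisson measure, which is impossible. Also, \eqref{allpowers} for a sequence dense in $\DD$ forces the calculus to be isometric. Thus, among contractions with $T^n\to0$ and $T^{*n}\to0$ strongly, (ii) implies (i) precisely for those of type (B).
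\end{remark}

Sarason's theorem transfers Theorem \ref{TA} to subnormal operators.

\begin{proof}[Proof of Theorem \ref{TC}]
Let $N$ be the minimal normal extension of $S$, with spectral measure $E$, and put $\mu_x=\langle E(\cdot)x,x\rangle$ for $x\in H$. By minimality, a Borel set is $\mu$-null if it is $\mu_x$-null for all $x\in H$. For $f\in P^\infty(\mu)$, the operator $f(N)$ leaves $H$ invariant, and $f(S)=f(N)|_H$ belongs to the weakly closed unital algebra generated by $S$. For $x\ne0$,
\[
\|f(S)\|\ge\lim_n\|f(N)^nx\|^{1/n}=\|f\|_{L^\infty(\mu_x)} .
\]
Hence $\|f(S)\|=\|f\|_{L^\infty(\mu)}$.

By Theorem \ref{sarason}, $P^\infty(\mu)$ contains the indicators of the $G_i$ and of all Borel subsets of $\CC\setminus G$. It also contains the functions $\varphi_i$, extended by zero. So the subspaces $H_i=E(G_i)H$ of $H$ reduce $S$. Put $T_i=\varphi_i(S)|_{H_i}$. This is a restriction of a normal contraction with spectral measure carried by $\DD$, so $T_i^n\to0$ and $T_i^{*n}\to0$ strongly. For $f\in H^\infty(\DD)$ we have
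\[
\|f(T_i)\|=\|f\circ\varphi_i\|_{L^\infty(\mu|_{G_i})}=\|f\|_\infty .
\]
Thus $T_i$ is of type (B). Moreover, $S|_{H_i}=\varphi_i^{-1}(T_i)$. Hence $T_i$ and $S|_{H_i}$ are triangular in the same ordered bases of $H_i$, and their diagonals correspond under $\varphi_i$. By Theorem \ref{TA}, $\Dt(S|_{H_i})$ consists of the sequences in $G_i$ for which the sum in \eqref{components} diverges.

Suppose that $\mu(\CC\setminus G)=0$. Then $H=\bigoplus_iH_i$. Merging the ordered bases of the $H_i$, we see that every sequence in $G$ satisfying \eqref{components} belongs to $\Dt(S)$.

Conversely, let $S$ be triangular in a basis $(u_k)$. Let $\omega$ be one of the $G_i$ or a Borel subset of $\CC\setminus G$. Then $E(\omega)|_H$ is triangular and selfadjoint, hence diagonal, and so $\mu_{u_k}(\omega)\in\{0,1\}$. Since $\mu_{u_k}$ has no atoms, it vanishes on $\CC\setminus G$. Therefore each $u_k$ lies in one of the $H_i$. It follows that $\mu(\CC\setminus G)=0$ and that $(u_k)$ splits into bases of the $H_i$, in which the operators $S|_{H_i}$ are triangular. So the diagonal lies in $G$ and satisfies \eqref{components}.
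\end{proof}

\section{Triangular matrices: subnormal and hyponormal operators}

For an operator with property $(\beta)$, the missing functional calculus is replaced by functionals on a space of analytic functions. This use of $(\beta)$ goes back to \cite{Brown87} and \cite{EP}.

\begin{lemma}\label{betarich}
Let $T$ have property $(\beta)$, and let $\si_{\rm re}(T)$ be dominating in a non-empty bounded open set $\Omega$. Then $T$ has a rich $\Omega$-pairing with $H_Y=H_T(\CC\setminus\Omega)^\perp$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of continuous linear functionals on $\cO(\Omega,H)$ which vanish on the closed subspace $\mathcal R=(z-T)\,\cO(\Omega,H)$. For $x\in H$ and $y\in Y$, define $\hat y$ and $x\otimes y$ by
\[
\langle x,\hat y\rangle=y(x),\qquad(x\otimes y)(f)=y(fx),\quad f\in H^\infty(\Omega).
\]
Then $x\otimes y\in Q$, by the continuity of $y$. Identity \eqref{compatible} holds because $p(z)x-p(T)x\in\mathcal R$. By the Hahn--Banach theorem,
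\[
\widehat Y^\perp=H\cap\mathcal R=H_T(\CC\setminus\Omega).
\]
This subspace is invariant for $T$, so its orthogonal complement is $H_Y$.

Let $\la\in\si_{\rm re}(T)\cap\Omega$, and choose an orthonormal sequence $(a_n)$ with $(\la-T)^*a_n\to0$. By $(\beta)$ and the open mapping theorem, there are $c>0$ and a compact set $F\subset\Omega$ such that
\[
\|h(\la)\|\le c\,\|(z-T)h\|_F,\qquad h\in\cO(\Omega,H).
\]
Put $\e_n=c\|(\la-T)^*a_n\|$ and $\phi_n(h)=\langle h(\la),a_n\rangle$. Then
\[
|\phi_n((z-T)h)|=|\langle h(\la),(\la-T)^*a_n\rangle|\le\e_n\|(z-T)h\|_F .
\]
By the Hahn--Banach theorem, $\phi_n|_{\mathcal R}$ extends to a linear functional $\theta_n$ on $\cO(\Omega,H)$ with $|\theta_n(h)|\le\e_n\|h\|_F$. The difference $b_n=\phi_n-\theta_n$ belongs to $Y$, and
\[
\|\hat b_n-a_n\|\le\e_n,\qquad\|x\otimes b_n-\langle x,a_n\rangle e_\la\|\le\e_n\|x\|,\quad x\in H .
\]
This gives the first, second and fourth relations in \eqref{rich}.

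For the third, fix $y\in Y$ and let $(f_n)$ be any sequence in the unit ball of $H^\infty(\Omega)$. Every subsequence has a further subsequence along which $f_n$ converges locally uniformly, to $f$ say. Along it,
\[
(a_n\otimes y)(f_n)=y\bigl((f_n-f)a_n\bigr)+y(fa_n)\to0,
\]
since $x\mapsto y(fx)$ is a bounded functional on $H$ and $a_n\to0$ weakly. Hence $\|a_n\otimes y\|\to0$.
\end{proof}

Together with Theorem \ref{main}, this gives a version of Theorem \ref{TA} for general open sets, with no restriction on the norm of $T$.

\begin{corollary}\label{betadiag}
Under the assumptions of Lemma \ref{betarich}, suppose that $H_T(\CC\setminus\Omega)=\{0\}$. Then every sequence $(\la_k)_{k\in\ZZ}\subset\Omega$ whose two halves are uniqueness sequences is the diagonal of a $\ZZ$-triangular matrix of $T$.
\end{corollary}

By \eqref{local} and Putnam's theorem, $H_T(\CC\setminus\Omega)=\{0\}$ whenever $T$ is pure hyponormal and $m(\si(T)\setminus\Omega)=0$.

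Taking $\Omega$ as large as possible, we obtain a theorem with no assumption on the spectrum.

\begin{theorem}\label{Tbeta}
Let $T\in B(H)$ have property $(\beta)$. There is a compact set $Z\subset\partial\si_{\rm re}(T)$ with $R(Z)=C(Z)$ such that the compression of $T$ to $H_T(Z)^\perp$ has a $\ZZ$-triangular matrix.
\end{theorem}

\begin{proof}
Put $K=\si_{\rm re}(T)$. Let $\Omega$ be the union of all non-empty bounded open sets in which $K$ is dominating. Testing with $f(z)=z$ shows that $\Omega$ is bounded. If $\Omega\ne\emptyset$, then $K$ is dominating in $\Omega$. Put $Z=K\setminus\Omega$. Since $\Omega$ contains the interior of $K$, we have $Z\subset\partial K$. If $Z$ were dominating in a non-empty bounded open set $V$, then so would be $K$. This would give $V\subset\Omega$ and $Z\cap V=\emptyset$, which is absurd. So $R(Z)=C(Z)$ by Theorem \ref{thin}.

Define the $T^*$-invariant subspaces
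\[
H'=H_T(\CC\setminus\Omega)^\perp,\qquad H''=H'\vee\bigvee_{\la\notin K,\ n\in\NN}\ker(T-\la)^{*n},
\]
where $H'=\{0\}$ if $\Omega=\emptyset$. We claim that
\begin{equation}\label{complement}
(H'')^\perp=H_T(Z).
\end{equation}
Let $x\in H_T(Z)$. Then $x\perp H'$, since $\Omega\subset\CC\setminus Z$. By \eqref{local}, $x\in(T-\la)^nH$ for all $\la\notin K$ and all $n$. Hence $x\perp H''$.

Conversely, let $x\perp H''$. Then the equation $(z-T)h(z)=x$ has an analytic solution on $\Omega$. Let $\la\notin K$ and $A=T-\la$. Each $A^nH$ has finite codimension and is therefore closed. So $x$ belongs to the closed subspace $X=\bigcap_nA^nH$.

We recall why $AX=X$. The maps $A^nH/A^{n+1}H\to A^{n+1}H/A^{n+2}H$ induced by $A$ are surjections between finite-dimensional spaces. They are therefore bijective for $n\ge n_0$, say. So if $v\in A^{n_0}H$ and $Av\in X$, then $v\in X$. Every element of $X$ has the form $Av$ with $v\in A^{n_0}H$, whence $AX=X$.

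By the open mapping theorem, there are $C>0$ and vectors $x_n\in X$ with $x_0=x$, $Ax_{n+1}=x_n$ and $\|x_n\|\le C^n\|x\|$. The function
\[
h(z)=-\sum_{n\ge0}(z-\la)^nx_{n+1}
\]
solves $(z-T)h(z)=x$ near $\la$. By the injectivity in $(\beta)$, all these local solutions agree on overlaps. They define an analytic solution on $\Omega\cup(\CC\setminus K)=\CC\setminus Z$. This proves \eqref{complement}.

If $\Omega\ne\emptyset$, apply Lemma \ref{betarich} and Theorem \ref{main} to a two-sided sequence whose halves are both dense in $\Omega$. We obtain an orthonormal basis $(u_k)_{k\in\ZZ}$ of $H'$ satisfying \eqref{goal}. The subspace $H_+=\bigvee_{k\ge1}u_k$ is $T^*$-invariant. If $\Omega=\emptyset$, there are no vectors $u_k$, and we put $H_+=\{0\}$.

Consider the operator induced by $T^*$ on $H''/H_+$. The class of each $u_k$, $k\le0$, lies in a finite-dimensional invariant subspace of this operator, by \eqref{goal}. So does the class of each vector in $\ker(T-\la)^{*n}$, $\la\notin K$. These classes span $H''/H_+$. By separability, there is an increasing sequence of finite-dimensional invariant subspaces with dense union. By Schur's theorem we can refine it to a chain which starts at $\{0\}$ and has one-dimensional steps. Thus $H''\ominus H_+$ has a finite or infinite orthonormal basis $u_0',u_{-1}',\dots$ with
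\[
T^*u_k'\in H_+\vee\bigvee_{k\le j\le0}u_j' .
\]
In the basis $\dots,u_{-1}',u_0',u_1,u_2,\dots$ of $H''$, the compression of $T$ has a $\ZZ$-triangular matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $T$ be pure and subnormal. It has property $(\beta)$, so Theorem \ref{Tbeta} applies, and it suffices to show that $H_0=H_T(Z)$ is zero. Suppose not. Let $N$ be the minimal normal extension of $A=T|_{H_0}$. By the spectral inclusion theorem and \eqref{local}, $\si(N)\subset\si(A)\subset Z$. For every rational function $r$ with poles off $Z$, the operator $r(N)$ extends $r(A)$ and so leaves $H_0$ invariant. Since $\bar z\in R(Z)$, we get $N^*H_0\subset H_0$. Thus $A$ is normal. Then $H_0$ reduces $T$, contrary to purity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}(i)]
The set $Z$ from Theorem \ref{Tbeta} is contained in $\partial\si_{\rm e}(T)$, so it has area zero. By \eqref{local} and Putnam's theorem, $T$ is normal on $H_T(Z)$. This subspace then reduces $T$, and it is zero by purity.
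\end{proof}

\section{Triangular matrices: a hyponormal counterexample}

The example rests on the fact that the adjoint of a cyclic pure hyponormal operator can have an eigenvalue only where the complement of the spectrum is very sparse. For operators with rank-one self-commutator, integrals of the kind below are classical; see \cite[Chapter XI]{MP}.

\begin{lemma}\label{dini}
Let $A$ be a cyclic hyponormal operator with $\|A\|\le R$, and let $u$ be a unit vector with $A^*u=0$. Then
\[
\|Au\|^2\le R^2\exp\Bigl(-\frac1\pi\int_{\{|z|\le R\}\setminus\si(A)}\frac{dm(z)}{|z|^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $D=A^*A-AA^*$, and let $g$ be given by Theorem \ref{principal}. Since $(A^*A)^n-(AA^*)^n=[A^*,A(A^*A)^{n-1}]$, we have
\[
\tr\bigl((A^*A)^n-(AA^*)^n\bigr)=\frac n\pi\int|z|^{2n-2}g\,dm,\qquad n\in\NN .
\]
Consider the perturbation determinant $d(s)=\det\bigl(I+D(AA^*+s)^{-1}\bigr)$. For large $s>0$,
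\[
\log d(s)=\sum_{n\ge1}\frac{(-1)^{n-1}}{ns^n}\,\tr\bigl((A^*A)^n-(AA^*)^n\bigr)=\frac1\pi\int\frac{g\,dm}{|z|^2+s}.
\]
By analytic continuation, $d(s)$ is the exponential of the last expression for all $s>0$.

On the other hand, $d(s)=\det(I+X_s)$, where
\[
X_s=(AA^*+s)^{-1/2}D(AA^*+s)^{-1/2}\ge0 .
\]
As $AA^*u=0$, we get $d(s)\ge\langle X_su,u\rangle=\|Au\|^2/s$. Now $0\le g\le1$, $g=0$ off $\si(A)$, and
\[
\frac1\pi\int_{|z|\le R}\frac{dm}{|z|^2+s}=\log\frac{R^2+s}s .
\]
Therefore
\[
\|Au\|^2\le s\,d(s)\le(R^2+s)\exp\Bigl(-\frac1\pi\int_{\{|z|\le R\}\setminus\si(A)}\frac{dm}{|z|^2+s}\Bigr).
\]
Let $s\to0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}(ii)]
For $n\in\NN$, put $\de_n=2^{-4^n}$ and
\[
V_n=\bigl\{t\in\RR:\dist\{t,\de_n\ZZ\}<2^{-n-2}\de_n\bigr\}.
\]
The set $V_n$ fills the proportion $2^{-n-1}$ of any interval whose length is a multiple of $\de_n$. Hence the compact set
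\[
K=\Bigl([0,1]\setminus\bigcup_nV_n\Bigr)\times[0,1]\subset\CC
\]
has area at least $1/2$. Its complement is connected, since every point outside $K$ can be joined to the exterior of the unit square by a vertical segment avoiding $K$.

We check that
\begin{equation}\label{diverges}
\int_{\{|z-\la|\le3\}\setminus K}\frac{dm(z)}{|z-\la|^2}=\infty\qquad\text{for every }\la\in\CC .
\end{equation}
Fix $n$, and consider the disjoint squares $\la+[r,2r)\times[0,r]$, where $r=2^{-j}$ and $1\le j\le4^n$. On each of them $|z-\la|^2\le5r^2$. The set $V_n\times\RR$ is disjoint from $K$ and meets each square in a set of area $2^{-n-1}r^2$. So the integral is at least $4^n2^{-n-1}/5$ for every $n$, and \eqref{diverges} follows.

Let $T$ be a pure hyponormal operator with $\si(T)\subset K$. Suppose that $\|u\|=1$ and $\langle T^nu,u\rangle=\la^n$ for all $n$. Put $M=\bigvee_{n\ge0}T^nu$ and $A=(T-\la)|_M$. Then $A$ is cyclic and hyponormal. We have $u\perp AM$, that is, $A^*u=0$. Since $\CC\setminus K$ is connected, $\si(T|_M)\subset K$. Lemma \ref{dini}, with $R=\max\{3,\|A\|\}$, and \eqref{diverges} now give $Au=0$. So $u$ is an eigenvector of $T$. It spans a reducing subspace, contrary to purity.
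\end{proof}

\end{document}
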